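\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[A short proof of the optimal Sobolev inequality]{A short proof of the optimal Sobolev inequality for K\"ahler metrics of bounded Nash entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the optimal Sobolev-type inequality and local volume non-collapsing of W.~Zhang and Y.~Zhang from Yau's theorem, Tian's $\alpha$-invariant and one integration by parts. The proof needs no Green's function, no uniform $L^\infty$ estimate and no iteration.
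\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Many families of K\"ahler metrics, such as those produced by the K\"ahler-Ricci flow, come with good control of the volume form but with no known lower bound on the Ricci curvature. Guo, Phong, Song and Sturm \cite{GPS,GPSS1,GPSS2,GPSS3} discovered that an entropy bound on the volume form is enough to control the diameter, the volume of balls and the Sobolev constant. A pointwise lower bound on the volume form, required at first, was removed by Vu \cite{V}, by Guedj-T\^o \cite{GT} and in \cite{GPSS2}.

The setting is as follows. Fix a compact connected K\"ahler manifold $(X,\omega_X)$ of complex dimension $n\ge2$. To a K\"ahler metric $\omega$ on $X$ we attach its volume, its normalized volume measure and its $q$-Nash entropy:
\[
V_\omega=\int_X\omega^n,\qquad \mu=\frac{\omega^n}{V_\omega}=e^F\omega_X^n,\qquad \mathcal{N}_{X,\omega_X,q}(\omega)=\int_Xe^F\log^q(1+e^F)\,\omega_X^n.
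\]
Let $\mathcal{V}(X,\omega_X,n,A,q,K)$ be the set of K\"ahler metrics $\omega$ with
\[
\int_X\omega\wedge\omega_X^{n-1}\le A\qquad\text{and}\qquad\mathcal{N}_{X,\omega_X,q}(\omega)\le K.
\]
Throughout, $\Vert\cdot\Vert_r$ is the norm of $L^r(X,\mu)$, $\bar u=\int_Xu\diff\mu$, and gradients are measured with $\omega$.

For $q>n$, the works above give uniform Sobolev and non-collapsing estimates on this set, with an arbitrarily small loss in the exponents. Guo-Song \cite{GS} obtained the optimal non-collapsing exponent with a constant depending on a local Ricci lower bound. The loss was removed in general by W.~Zhang and Y.~Zhang \cite{ZZ}.

The proof in \cite{ZZ} has three stages. A refined $L^\infty$ estimate for the complex Monge-Amp\`ere equation is proved by De Giorgi iteration. Together with the Green's function bounds of \cite{GPSS1,GPSS2}, it yields an endpoint weak-type estimate for Green's function. That estimate is then converted into a Sobolev inequality through a nonlinear eigenvalue problem, a Faber-Krahn inequality and a second iteration. The purpose of this paper is to give a direct proof which uses none of these stages.

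\subsection{Main results}
We give a new proof of the following theorem, which is \cite[Theorem 1.1]{ZZ}.

\begin{thm}\label{thm-main}
Let $A,K>0$ and $q>n$. There are constants $C,c>0$, depending only on $X,\omega_X,n,A,q,K$, such that every $\omega\in\mathcal{V}(X,\omega_X,n,A,q,K)$ satisfies:
\begin{itemize}
\item[(1)] (Sobolev-type inequality) with $p=\frac{2nq}{nq-q+n}$,
\begin{equation}\label{eq-sob}
\left(\frac{1}{V_\omega}\int_X|u-\bar u|^{p}\,\omega^n\right)^{\frac1p}\le C\left(\frac{1}{V_\omega}\int_X|\nabla u|^2\,\omega^n\right)^{\frac12}\quad\text{for all }u\in W^{1,2}(X);
\end{equation}
\item[(2)] (local volume non-collapsing)
\begin{equation}\label{eq-vol}
\frac{1}{V_\omega}\int_{B_\omega(x,R)}\omega^n\ge cR^{\frac{2nq}{q-n}}\quad\text{for all }x\in X,\ R\in(0,1].
\end{equation}
\end{itemize}
\end{thm}

The heat kernel, eigenvalue and eigenfunction bounds of \cite[Corollary 1.2]{ZZ} are deduced there from \eqref{eq-sob} by classical arguments, which we do not repeat.

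The condition $q>n$ is what makes K\"ahler potentials uniformly bounded. Since we never use this boundedness, the proof of (1) also covers some smaller values of $q$.

\begin{cor}\label{cor}
Part (1) of Theorem \ref{thm-main} holds for every $q\ge\frac{n}{n-1}$. In particular, at $q=n$, where $p=2$, the first positive eigenvalue of $-\Delta_\omega$ has a uniform positive lower bound on $\mathcal{V}(X,\omega_X,n,A,n,K)$.
\end{cor}

\subsection{About the proof}
Write $\mathcal{H}_\omega=\{\psi\in C^\infty(X,\mathbb{R}):\omega+\dd\psi>0\}$ for the space of K\"ahler potentials. Apart from textbook analysis and Hodge theory, we use two results.
\begin{itemize}
\item[(Y)] (Yau \cite{Y}) If $\omega$ is a K\"ahler metric on $X$ and $g$ is a smooth positive function with $\int_Xg\,\omega^n=\int_X\omega^n$, then $(\omega+\dd\psi)^n=g\,\omega^n$ for some $\psi\in\mathcal{H}_\omega$.
\item[(T)] (Tian \cite[Proposition 2.1]{T}) There are $\alpha,C_X>0$, depending only on $(X,\omega_X)$, such that $\int_Xe^{-\alpha\varphi}\omega_X^n\le C_X$ for all $\varphi\in\mathcal{H}_{\omega_X}$ with $\sup_X\varphi=0$.
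\end{itemize}

In Section \ref{sect-sob} we use (Y) to bound the Sobolev constant of any compact K\"ahler manifold by the $L^q(\mu)$ size of its K\"ahler potentials (Theorem \ref{thm-sob}). Given $u\ge0$, we take a potential whose Monge-Amp\`ere measure is essentially $u^p\omega^n$, and let $\phi$ be a small multiple of it. We then integrate $\Delta_\omega\phi$ against a power of
\[
w=\phi+\max\{v,|\phi|\},\qquad v=u^{p/q}.
\]
The test function $w$ is the new ingredient. It is close to $v$ in $L^q$. Where $|\phi|<v$, the unknown gradient $\nabla\phi$ is removed by completing a square. Where $|\phi|\ge v$, the function $w$ is a nondecreasing function of $\phi$, so the integration by parts has a favourable sign however large $\phi$ is. For this reason no pointwise bound on $\phi$ is needed.

In Section \ref{sect-lq} we use (T) to bound the potentials in $L^q(\mu)$ under the entropy condition (Theorem \ref{thm-lq}), and we conclude the proof.

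Several ideas are borrowed. Auxiliary Monge-Amp\`ere equations were used for a priori estimates by Chen-Cheng \cite{CC} and Guo-Phong-Tong \cite{GPT}, and they are compared with the Laplacian through the arithmetic-geometric mean inequality in \cite{GPS,GPSS1,GT,ZZ}. Prescribing a power of $u$ as Monge-Amp\`ere density and then integrating by parts is the pattern of the mass transport proofs of the Euclidean Sobolev inequality, due to Gromov \cite{MS} and Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The $L^q(\mu)$ integrability of potentials is the hypothesis under which Guedj-Lu \cite{GL} prove $L^\infty$ estimates. The arguments of Section \ref{sect-lq} are known, and are written out to keep the paper self-contained.

\section{Integrability of K\"ahler potentials implies Sobolev-type inequality}\label{sect-sob}

We use the conventions $\Delta_\omega u=\tr_\omega(\dd u)$ and $|\nabla u|^2=\tr_\omega(\sqrt{-1}\partial u\wedge\bar\partial u)$ for real functions $u$. Thus $\int_Xh\,\Delta_\omega u\diff\mu=-\int_X\langle\nabla h,\nabla u\rangle\diff\mu$ for $h$ Lipschitz and $u$ smooth, and distance functions have gradient of length at most $1$. The result of this section involves neither the entropy nor the reference metric.

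\begin{thm}\label{thm-sob}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$, let $q\ge\frac{n}{n-1}$ and put $p=\frac{2nq}{nq-q+n}$. Suppose that $L>0$ satisfies
\begin{equation}\label{eq-L}
\Vert\psi-\bar\psi\Vert_q\le L\quad\text{for all }\psi\in\mathcal{H}_\omega.
\end{equation}
Then
\[
\Vert u-\bar u\Vert_p\le2^{q+4}\sqrt{nL}\,\Vert\nabla u\Vert_2\quad\text{for all }u\in W^{1,2}(X).
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm-sob}}
Put $s=q-\frac qn\ge1$ and $b=s2^s$, so that
\[
\frac qs=\frac{n}{n-1},\qquad\frac pq=\frac{2}{s+1}.
\]
In Steps 1--3 we prove that every Lipschitz function $v\ge0$ with $\mu(\{v>0\})\le\frac12$ satisfies
\begin{equation}\label{eq-claim}
\Vert v\Vert_q^{s+1}\le4nb^2LE,\qquad\text{where }E=\int_Xv^{s-1}|\nabla v|^2\diff\mu.
\end{equation}
(If $s=1$, powers with exponent $s-1$ are read as $1$.) By homogeneity we may assume $\Vert v\Vert_q=1$.

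\subsection*{Step 1: The auxiliary equation}
Let $f$ be any smooth positive function with $\Vert f\Vert_n=1$. By (Y) there is $\psi\in\mathcal{H}_\omega$ with
\[
(\omega+\dd\psi)^n=f^n\omega^n,\qquad\bar\psi=0.
\]
The arithmetic-geometric mean inequality gives $n+\Delta_\omega\psi\ge nf$. Set $\eta=\frac{1}{4nb}<1$ and $\phi=\frac{\eta}{2L}\psi$. Using \eqref{eq-L}, we have
\begin{equation}\label{eq-phi}
f-1\le\frac{2L}{n\eta}\Delta_\omega\phi=8bL\,\Delta_\omega\phi,\qquad\Vert\phi\Vert_q\le\frac\eta2.
\end{equation}

\subsection*{Step 2: Integration by parts}
Consider the nonnegative Lipschitz function
\[
w=\phi+\max\{v,|\phi|\}.
\]
Recall that two Lipschitz functions have the same gradient almost everywhere on the set where they agree. On $\{|\phi|\ge v\}$ we have $w=2\phi_+$, so $\langle\nabla w,\nabla\phi\rangle\ge0$ almost everywhere on this set. On $\{|\phi|<v\}$ we have $w=v+\phi\le2v$ and
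\[
-\langle\nabla w,\nabla\phi\rangle=\tfrac14|\nabla v|^2-\left|\nabla\phi+\tfrac12\nabla v\right|^2\le\tfrac14|\nabla v|^2.
\]
Therefore
\[
\int_Xw^s\Delta_\omega\phi\diff\mu=-s\int_Xw^{s-1}\langle\nabla w,\nabla\phi\rangle\diff\mu\le\frac s4\int_X(2v)^{s-1}|\nabla v|^2\diff\mu=\frac{bE}{8}.
\]
Multiplying the first inequality of \eqref{eq-phi} by $w^s$ and integrating, we obtain
\begin{equation}\label{eq-w}
\int_Xw^s(f-1)\diff\mu\le b^2LE.
\end{equation}

\subsection*{Step 3: Replacing $w$ by $v$ and choosing $f$}
Since $w-v=\phi+(|\phi|-v)_+$, we have $|w-v|\le2|\phi|$. Hence $\Vert w-v\Vert_q\le\eta$ and $\Vert\max\{v,w\}\Vert_q\le1+\eta\le2$. The mean value theorem gives $|w^s-v^s|\le s\max\{v,w\}^{s-1}|w-v|$, so by H\"older's inequality
\[
\Vert w^s-v^s\Vert_{\frac{n}{n-1}}=\Vert w^s-v^s\Vert_{\frac qs}\le s\Vert\max\{v,w\}\Vert_q^{s-1}\Vert w-v\Vert_q\le s2^{s-1}\eta=\frac{1}{8n}.
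\]
As $\Vert f-1\Vert_n\le2$, it follows from \eqref{eq-w} that
\begin{equation}\label{eq-v}
\int_Xv^s(f-1)\diff\mu\le\frac{1}{4n}+b^2LE.
\end{equation}

The potential does not appear in \eqref{eq-v}, which holds for all smooth positive $f$ with $\Vert f\Vert_n=1$. The function $v^{q/n}$ is continuous and nonnegative with $\Vert v^{q/n}\Vert_n=1$, so it is a uniform limit of such $f$. We may therefore take $f=v^{q/n}$ in \eqref{eq-v}. For this choice $\int_Xv^sf\diff\mu=\int_Xv^q\diff\mu=1$, whereas
\[
\int_Xv^s\diff\mu\le\Vert v\Vert_q^s\,\mu(\{v>0\})^{\frac1n}\le2^{-\frac1n}\le1-\frac{1}{2n}.
\]
Thus $\frac{1}{2n}\le\frac{1}{4n}+b^2LE$, which is \eqref{eq-claim}.

\subsection*{Step 4: Completion of the proof}
Let $h\ge0$ be Lipschitz with $\mu(\{h>0\})\le\frac12$. For $\epsilon>0$ the function $v=(h^{p/q}-\epsilon)_+$ is Lipschitz and vanishes where $h$ does. Since $\frac pq=\frac{2}{s+1}$ and $s\ge1$, it satisfies
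\[
v^{s-1}|\nabla v|^2\le\frac{4}{(s+1)^2}|\nabla h|^2\quad\text{almost everywhere.}
\]
Applying \eqref{eq-claim} and letting $\epsilon\to0$, we get
\begin{equation}\label{eq-h}
\Vert h\Vert_p^2\le\frac{16nb^2L}{(s+1)^2}\Vert\nabla h\Vert_2^2\le4^{q+2}nL\,\Vert\nabla h\Vert_2^2.
\end{equation}

Now let $u$ be smooth and let $m$ be a median of $u$, that is, a number for which $\{u>m\}$ and $\{u<m\}$ both have measure at most $\frac12$. Then \eqref{eq-h} applies to $(u-m)_+$ and to $(m-u)_+$. Since $p\ge1$, we have $|\bar u-m|\le\Vert u-m\Vert_p$, and so
\[
\Vert u-\bar u\Vert_p\le2\Vert u-m\Vert_p\le2\Vert(u-m)_+\Vert_p+2\Vert(m-u)_+\Vert_p\le2^{q+4}\sqrt{nL}\,\Vert\nabla u\Vert_2.
\]
The inequality extends to $W^{1,2}(X)$ by density and Fatou's lemma. \qed

\section{$L^q$ estimate on K\"ahler potentials}\label{sect-lq}

It remains to verify hypothesis \eqref{eq-L}.

\begin{thm}\label{thm-lq}
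Let $A,K>0$ and $q\ge1$. There is $L=L(X,\omega_X,n,A,q,K)>0$ such that \eqref{eq-L} holds for every $\omega\in\mathcal{V}(X,\omega_X,n,A,q,K)$.
\end{thm}

For Step 1 below compare \cite[Proposition 3.1]{GPSS1}, and for Step 2 compare \cite[Subsection 2.2]{GL}, \cite[Section 1]{GT} and \cite[Lemma 3.2]{ZZ}.

\subsection{Proof of Theorem \ref{thm-lq}}
Fix $\omega\in\mathcal{V}(X,\omega_X,n,A,q,K)$ and $\psi\in\mathcal{H}_\omega$.

\subsection*{Step 1: A bounded representative of $[\omega]$}
Let $e_1,\dots,e_N$ be an $L^2(\omega_X)$-orthonormal basis of the real $\omega_X$-harmonic $(1,1)$-forms. The harmonic representative of $[\omega]$ is $\theta=\sum_j(\omega,e_j)_{L^2(\omega_X)}e_j$. Since $\omega$ is positive, $|\omega|_{\omega_X}\le\tr_{\omega_X}\omega$, and hence
\[
\int_X|\omega|_{\omega_X}\,\omega_X^n\le n\int_X\omega\wedge\omega_X^{n-1}\le nA.
\]
This bounds the coefficients $(\omega,e_j)_{L^2(\omega_X)}$. So $\theta\le a\omega_X$ for some $a=a(X,\omega_X,A)>0$.

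\subsection*{Step 2: Applying the $\alpha$-invariant}
By the $\partial\bar\partial$-lemma we can write
\[
\omega=\theta+\dd\varphi_0,\qquad\omega+\dd\psi=\theta+\dd\varphi_1,\qquad\sup_X\varphi_0=\sup_X\varphi_1=0.
\]
Then $\varphi_i/a\in\mathcal{H}_{\omega_X}$, so (T) gives $\int_Xe^{2\beta|\varphi_i|}\omega_X^n\le C_X$ with $\beta=\frac{\alpha}{2a}$. Separating the cases $F\le\beta|\varphi_i|$ and $F>\beta|\varphi_i|$, we have the pointwise bound
\[
|\varphi_i|^qe^F\le|\varphi_i|^qe^{\beta|\varphi_i|}+\beta^{-q}e^F\log^q(1+e^F).
\]
We integrate this against $\omega_X^n$ and use $t^q\le(q/\beta)^qe^{\beta t}$ for $t\ge0$. The result is
\[
\Vert\varphi_i\Vert_q^q\le\beta^{-q}(q^qC_X+K),\qquad i=0,1.
\]
Finally, $\psi$ differs from $\varphi_1-\varphi_0$ by a constant, so
\[
\Vert\psi-\bar\psi\Vert_q\le2\Vert\varphi_1-\varphi_0\Vert_q\le4\beta^{-1}(q^qC_X+K)^{1/q}=:L.
\]
This proves the theorem. \qed

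\subsection{Proof of Theorem \ref{thm-main} and Corollary \ref{cor}}
Theorems \ref{thm-sob} and \ref{thm-lq} give \eqref{eq-sob}, with $C=2^{q+4}\sqrt{nL}$, for every $q\ge\frac{n}{n-1}$. This proves Theorem \ref{thm-main} (1) and Corollary \ref{cor}.

Part (2) follows from (1) by a standard argument (cf. \cite[Lemma 2.2]{H}). Let $q>n$ and $\nu=\frac{2nq}{q-n}$, so that $\frac1p=\frac12-\frac1\nu$. Fix $x\in X$, write $B_R=B_\omega(x,R)$ and set
\[
\kappa=\inf_{0<R\le1}R^{-\nu}\mu(B_R).
\]
Since $\omega$ is smooth and $\nu>2n$, we have $0<\kappa\le1$. For $R\in(0,1]$, apply \eqref{eq-sob} to $u=(R-d_\omega(x,\cdot))_+$, which is at least $R/2$ on $B_{R/2}$. As $1+\frac\nu p=\frac\nu2$, we find
\[
\kappa^{\frac1p}\left(\frac R2\right)^{\frac\nu2}\le\frac R2\,\mu(B_{R/2})^{\frac1p}\le\Vert u\Vert_p\le C\Vert\nabla u\Vert_2+\Vert u\Vert_2\le(C+1)\,\mu(B_R)^{\frac12}.
\]
Dividing by $R^{\nu/2}$ and taking the infimum over $R$ gives $2^{-\nu/2}\kappa^{1/p}\le(C+1)\kappa^{1/2}$. Hence $\kappa\ge\left(2^{\nu/2}(C+1)\right)^{-\nu}$, which is \eqref{eq-vol}. \qed

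\begin{rem}[Optimality of the exponents]
For $q>n$, neither exponent in Theorem \ref{thm-main} can be improved. This is deduced in \cite[Remark 3.4]{ZZ} from \cite[Example 3.1]{GS}. In view of Theorem \ref{thm-lq}, the exponent $p$ in Theorem \ref{thm-sob} is then also optimal for $q>n$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CC} X.X. Chen and J. Cheng, On the constant scalar curvature K\"ahler metrics (I): A priori estimates, J. Amer. Math. Soc. {\bf 34} (2021), no. 4, 909-936

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities, Adv. Math. {\bf 182} (2004), no. 2, 307-332

\bibitem{GL} V. Guedj and C.H. Lu, Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds, J. Eur. Math. Soc. {\bf 27} (2025), no. 3, 1185-1208

\bibitem{GT} V. Guedj and T.D. T\^o, K\"ahler families of Green's functions, J. \'Ec. polytech. Math. {\bf 12} (2025), 319-339

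\bibitem{GPS} B. Guo, D.H. Phong and J. Sturm, Green's functions and complex Monge-Amp\`ere equations, J. Differential Geom. {\bf 127} (2024), no. 3, 1083-1119

\bibitem{GPSS1} B. Guo, D.H. Phong, J. Song and J. Sturm, Diameter estimates in K\"ahler geometry, Comm. Pure Appl. Math. {\bf 77} (2024), no. 8, 3520-3556

\bibitem{GPSS2} B. Guo, D.H. Phong, J. Song and J. Sturm, Diameter estimates in K\"ahler geometry II: removing the small degeneracy assumption, Math. Z. {\bf 308} (2024), Paper No. 43

\bibitem{GPSS3} B. Guo, D.H. Phong, J. Song and J. Sturm, Sobolev inequalities on K\"ahler spaces, arXiv:2311.00221

\bibitem{GPT} B. Guo, D.H. Phong and F. Tong, On $L^\infty$ estimates for complex Monge-Amp\`ere equations, Ann. of Math. (2) {\bf 198} (2023), no. 1, 393-418

\bibitem{GS} B. Guo and J. Song, Local noncollapsing for complex Monge-Amp\`ere equations, J. Reine Angew. Math. {\bf 793} (2022), 225-238

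\bibitem{H} E. Hebey, Nonlinear analysis on manifolds: Sobolev spaces and inequalities, Courant Lecture Notes in Mathematics 5, Amer. Math. Soc., Providence, RI, 1999

\bibitem{MS} V.D. Milman and G. Schechtman, Asymptotic theory of finite dimensional normed spaces, with an appendix by M. Gromov, Lecture Notes in Mathematics 1200, Springer, Berlin, 1986

\bibitem{T} G. Tian, On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$, Invent. Math. {\bf 89} (1987), no. 2, 225-246

\bibitem{V} D.-V. Vu, Uniform diameter and non-collapsing estimates for K\"ahler metrics, J. Geom. Anal. {\bf 36} (2026), no. 2, Paper No. 75

\bibitem{Y} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I, Comm. Pure Appl. Math. {\bf 31} (1978), 339-411

\bibitem{ZZ} W. Zhang and Y. Zhang, Optimal geometric estimates for compact K\"ahler manifolds of a Nash entropy bound, arXiv:2606.12063

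\end{thebibliography}
\end{document}
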